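# The Klein–Gordon eigenvalue inequality from the trace of a cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the universal inequality of Harrell and Yıldırım Yolcu for the eigenvalues of $\sqrt{-\Delta+m^2}$ on a domain. It uses no commutators, sum rules or operator domains. The spectral part of the argument is one application of the min–max principle to a finite matrix $T-D$, followed by the expansion of $\operatorname{Tr}(T-D)^3$. The proof covers all open sets of finite measure and gives a stronger inequality when $m>0$.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^d$ be a nonempty open set of finite measure, and let $m\ge0$. Functions on $\Omega$ are complex valued and extended by zero, and $\hat u$ is the unitary Fourier transform. Put
$$
\omega(\xi)=\sqrt{|\xi|^2+m^2},\qquad q(u)=\int_{\mathbb R^d}\omega\,|\hat u|^2\,d\xi .
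$$
The Klein–Gordon operator $H$ is the operator in $L^2(\Omega)$ associated with the form $q$ on $Q$, the closure of $C_c^\infty(\Omega)$ in $H^{1/2}(\mathbb R^d)$. This is the Friedrichs extension used in [HY].

As is standard, $Q$ embeds compactly in $L^2(\Omega)$. Hence $H$ has an orthonormal basis of eigenfunctions $u_j$, with eigenvalues $0<\beta_1\le\beta_2\le\cdots\to\infty$, and
$$
q(u)=\sum_j\beta_j|\langle u_j,u\rangle|^2\qquad(u\in Q).\tag{1}
$$
Write $\overline{\beta_k}=\frac1k\sum_{j\le k}\beta_j$ and $\overline{\beta_k^{-1}}=\frac1k\sum_{j\le k}\beta_j^{-1}$.

### Known results and proofs

The main theorem of Harrell and Yıldırım Yolcu [HY, Theorem 2.1] states that, for bounded $\Omega$, $d\ge2$ and $k\ge1$,
$$
\beta_{k+1}\le\frac{d+\sqrt{d^2-(d^2-1)\,\overline{\beta_k}\;\overline{\beta_k^{-1}}}}{(d-1)\,\overline{\beta_k^{-1}}}.\tag{2}
$$
Since $\overline{\beta_k}\;\overline{\beta_k^{-1}}\ge1$, this implies $\beta_{k+1}\le\frac{d+1}{d-1}\overline{\beta_k}$.

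Inequality (2) is the analogue of Yang's inequality [Y] for the Dirichlet Laplacian. The only earlier proof of (2) that I know is the original one. For Yang-type inequalities in general, the following methods are available.

- **Commutator sum rules** [HS1, LP, HS2]. This is the method of [HY], where $H$ is commuted twice with the coordinate functions. Harrell and Stubbe [HS3] give a version that uses plane waves instead.
- **Rayleigh–Ritz** with the orthogonalized trial functions $x_\alpha u_j-\sum_l a_{jl}u_l$ and an optimized Cauchy–Schwarz inequality [Y, AH].
- **A second-order Feynman–Hellmann sum rule** for analytic families of operators, due to Stubbe [S].

Each method first derives identities for the matrix elements of an auxiliary operator between eigenfunctions. It then combines them, with suitable weights, so that a double sum cancels.

### What is new

We prove the following.

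**Theorem 1.** *Let $d\ge1$, $m\ge0$, $z\in\mathbb R$ and $t_j=(z-\beta_j)_+$. Then*
$$
\sum_j t_j^2\left(\frac{d-1}{\beta_j}+\frac{m^2}{\beta_j^3}\right)\le2\sum_j t_j\left(1-\frac{m^2}{\beta_j^2}\right).\tag{3}
$$
*In particular, (2) holds for $d\ge2$ and all $k\ge1$.*

The main contribution is the proof. Its Step 1, which to my knowledge is new, replaces the sum rules and their cancellation by the expansion of a cube. The use of plane waves for such inequalities comes from [HS3], and [S] connects these inequalities with perturbation of eigenvalues.

There are three modest gains over the statements in [HY]:

- the mass terms in (3);
- finite measure in place of boundedness;
- the range $k\ge j$ in place of $k\ge 2j$ in the ratio bound of Section 4.

## 2. Proof of Theorem 1

We may assume $z>\beta_1$. Let $n$ be the number of eigenvalues below $z$, so that $t_1\ge\dots\ge t_n>0$ and $t_j=0$ for $j>n$. Each $\rho_j=|\hat u_j|^2$ is a probability density, and $\int\omega\rho_j=\beta_j$.

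For $\eta\in\mathbb R^d$ let $\delta_\eta(\xi)=\omega(\xi+\eta)-\omega(\xi)$. Then $|\delta_\eta|\le|\eta|$. Multiplication by $e^{i\eta\cdot x}$ translates the Fourier transform, so
$$
q(e^{i\eta\cdot x}v)=q(v)+\int\delta_\eta|\hat v|^2 .\tag{4}
$$
This multiplication is therefore bounded on $H^{1/2}$. It preserves $C_c^\infty(\Omega)$, and hence preserves $Q$.

**Step 1: expand a cube.** We claim that, with $h=|\eta|$,
$$
\sum_j t_j^2\int\delta_\eta\,\rho_j\;\le\;\sum_j t_j\int\delta_\eta^2\,\rho_j+nh^3.\tag{5}
$$

Let $E\subset Q$ be the span of the functions $u_j$ and $e^{-i\eta\cdot x}u_j$ for $j\le n$, with the $L^2$ inner product. Then $\dim E\le2n$. Define Hermitian operators $T$ and $D$ on $E$ by
$$
\langle v,Tv\rangle=\sum_j t_j|\langle u_j,v\rangle|^2,\qquad\langle v,Dv\rangle=\int\delta_\eta|\hat v|^2 .
$$
The operator $D$ is the Fourier multiplier $\delta_\eta$ followed by orthogonal projection onto $E$. Thus $\|D\|\le h$ and $\|Du_j\|^2\le\int\delta_\eta^2\rho_j$.

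For a unit vector $v\in E$, (1) gives $\langle v,Tv\rangle\ge z-q(v)$. By (4),
$$
\langle v,(T-D)v\rangle\ge z-q(e^{i\eta\cdot x}v).
$$
For $j\le n$, the right side is at least $t_j$ when $v$ lies in the $j$-dimensional space $e^{-i\eta\cdot x}\operatorname{span}(u_1,\dots,u_j)$. By min–max, the $j$-th largest eigenvalue of $T-D$ is at least $t_j$. There are at most $n$ further eigenvalues, and each is at least $-h$ because $T\ge0$. Since $\operatorname{Tr}T^3=\sum_j t_j^3$, it follows that
$$
\operatorname{Tr}T^3-nh^3\le\operatorname{Tr}(T-D)^3=\operatorname{Tr}T^3-3\operatorname{Tr}T^2D+3\operatorname{Tr}TD^2-\operatorname{Tr}D^3 .
$$
As $|\operatorname{Tr}D^3|\le2nh^3$, we get $\operatorname{Tr}T^2D\le\operatorname{Tr}TD^2+nh^3$. This gives (5), because
$$
\operatorname{Tr}T^2D=\sum_j t_j^2\langle u_j,Du_j\rangle,\qquad \operatorname{Tr}TD^2=\sum_j t_j\|Du_j\|^2 .
$$

**Step 2: let $h\to0$.** Sum (5) over the $2d$ vectors $\eta=\pm he_1,\dots,\pm he_d$ and divide by $h^2$. At every $\xi\ne0$,
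$$
h^{-2}\sum_\eta\delta_\eta\to\Delta\omega,\qquad h^{-2}\sum_\eta\delta_\eta^2\to2|\nabla\omega|^2 .
$$
The first expression is nonnegative because $\omega$ is convex. The second is bounded by $2d$. Fatou's lemma on the left and dominated convergence on the right give
$$
\sum_j t_j^2\int(\Delta\omega)\,\rho_j\le2\sum_j t_j\int|\nabla\omega|^2\rho_j .\tag{6}
$$

**Step 3: apply Jensen's inequality.** We have
$$
\Delta\omega=\frac{d-1}{\omega}+\frac{m^2}{\omega^3},\qquad|\nabla\omega|^2=1-\frac{m^2}{\omega^2}.
$$
By Jensen's inequality, $\int\omega^{-r}\rho_j\ge\beta_j^{-r}$ for $r=1,2,3$. So (6) implies (3).

Finally, let $d\ge2$. Dropping the mass terms in (3) leaves
$$
(d-1)\sum_j\frac{(z-\beta_j)_+^2}{\beta_j}\le2\sum_j(z-\beta_j)_+ .\tag{7}
$$
At $z=\beta_{k+1}$ this reads
$$
(d-1)\,\overline{\beta_k^{-1}}\,z^2-2dz+(d+1)\,\overline{\beta_k}\le0 .
$$
Hence this quadratic has real roots, and $\beta_{k+1}$ is at most the larger one. That is (2). ∎

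## 3. Comparison with the earlier proofs

The proof in [HY] needs the following ingredients. None of them is used above.

1. **The Harrell–Stubbe lemma.** Its proof combines two commutator identities, expands them in the eigenbasis, discards a tail and cancels an antisymmetric double sum. Step 1 never considers a matrix element between two different eigenfunctions. The weights $t_j^2$ and $t_j$ need not be chosen either, since they come from the two middle terms of the cube.
2. **Operator domains.** The lemma assumes that $x_\alpha u_j$ and $x_\alpha^2u_j$ lie in the domain of the nonlocal operator $H$. The verification is left implicit in [HY]. We use only the quadratic form.
3. **The first and second commutators of $H$.** For $m=0$ the second commutator has a symbol that is singular at the origin, and its formula must be extended from test functions to eigenfunctions. Our $D$ is a finite matrix. The singularity appears only in a nonnegative integrand, where Fatou's lemma handles it.
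4. **A comparison of two inverses.** The second commutator produces the compression of $(-\Delta+m^2)^{-1/2}$ to $\Omega$, which [HY] replaces by $H^{-1}$. These are different operators, so an inequality is needed. We never invert an operator and use only scalar Jensen.

The plane-wave sum rule [HS3, Theorem 2.1] would give the sum of (5) over $\pm\eta$, even without the error term. That route still requires proving the sum rule and checking its domain hypotheses. The simplification here comes from allowing an error of order $h^3$, which disappears in Step 2. Once that error is allowed, min–max suffices and no exact identity is needed.

Unlike [S], we do not differentiate eigenvalues or eigenvectors, so multiple eigenvalues need no attention.

## 4. The companion inequalities

This section is not needed for Theorem 1. It proves the other two inequalities displayed in the abstract of [HY]. The first argument follows the Riesz-mean method of [HH, HY], with a small change that enlarges the range of $k$.

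**Corollary 2.** *For $d\ge2$ and all $k\ge j\ge1$,*
$$
\frac{\overline{\beta_k}}{\overline{\beta_j}}\le\frac{d}{2^{1/d}(d-1)}\left(\frac kj\right)^{1/d}.
$$

*Proof.* Let $U(z)=\sum_i(z-\beta_i)_+^2/\beta_i$ and $R(z)=\sum_i(z-\beta_i)_+$. By (7),
$$
zU'=2U+2R\ge(d+1)U,
$$
so $z^{-d-1}U(z)$ is nondecreasing for $z>0$.

Put $b=\overline{\beta_j}$ and $y=\frac{d+1}{d-1}b$, so that $y-b=\frac{2b}{d-1}=\frac{2y}{d+1}$. The function $\beta\mapsto(y-\beta)_+^2/\beta$ is convex on $(0,\infty)$, so $U(y)\ge j(y-b)^2/b$. For $z\ge y$ we obtain
$$
R(z)\ge\frac{d-1}2\,U(z)\ge\frac{d-1}2\,U(y)\Big(\frac zy\Big)^{d+1}\ge\frac{2jy}{d+1}\Big(\frac zy\Big)^{d+1}.\tag{8}
$$
This is the Riesz-mean bound of [HY].

Now take $z=\max(\beta_k,y)$ and $r=z/y$. We claim that
$$
k(z-\overline{\beta_k})\ge\frac{2jy}{d+1}\,r^{d+1}.
$$
If $z=\beta_k$, the left side equals $R(z)$ and the claim is (8). Otherwise $r=1$, and the left side is $\sum_{i\le k}(y-\beta_i)\ge j(y-b)=\frac{2jy}{d+1}$.

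Rearranging and maximizing over $r>0$ gives
$$
\overline{\beta_k}\le y\left(r-\frac{2j}{k}\,\frac{r^{d+1}}{d+1}\right)\le\frac{d\,y}{d+1}\Big(\frac k{2j}\Big)^{1/d}=\frac{d\,b}{d-1}\Big(\frac k{2j}\Big)^{1/d}.\qquad∎
$$

The remaining inequality is independent of Theorem 1. We include the classical argument of Berezin and Li–Yau [B, LY] for completeness and claim no novelty for it. A version with a lower-order correction is in [YY].

**Proposition 3** ([HY]). *For all $k\ge1$,*
$$
\overline{\beta_k}\ge\frac{d}{d+1}\,r,\qquad\text{where } r=\sqrt{4\pi}\left(\frac{\Gamma(1+d/2)\,k}{|\Omega|}\right)^{1/d}.
$$

*Proof.* By Bessel's inequality, $\rho=\sum_{j\le k}|\hat u_j|^2$ is at most $M=(2\pi)^{-d}|\Omega|$. The ball $B_r$ of radius $r$ satisfies $M|B_r|=k$. Since $\omega(\xi)\ge|\xi|$,
$$
k(r-\overline{\beta_k})=\int(r-\omega)\rho\le M\int(r-|\xi|)_+\,d\xi=\frac{kr}{d+1}.\qquad∎
$$

**Remark (potentials).** Let $V\in L^1_{\rm loc}(\Omega)$ be real, with $\int V_-|u|^2\le\alpha\,q(u)$ on $Q$ for some $0\le\alpha<1$. Consider the form $q(u)+\int V|u|^2$ on $\{u\in Q:\int V_+|u|^2<\infty\}$. It is closed and positive, has discrete spectrum, and also satisfies (4). Steps 1 and 2 therefore apply verbatim to its eigenvalues and eigenfunctions.

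In Step 3 we now have $\int\omega\rho_j\le\beta_j/(1-\alpha)$. Together with $\Delta\omega\ge(d-1)/\omega$ and $|\nabla\omega|\le1$, this gives (7) with $(1-\alpha)(d-1)$ in place of $d-1$. The deductions of (2) and Corollary 2 from (7) are valid for any real $d>1$. So for $d\ge2$ both hold for $H+V$, with $d$ replaced by $d-\alpha(d-1)$.
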